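\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator*{\Res}{Res}

\numberwithin{equation}{section}

\begin{document}
\title[The resonance regime for the KdV equation]{The resonance regime for the KdV equation with Wigner-von Neumann type initial data: a short proof and a phase correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rybkin found that a Wigner-von Neumann resonance in the initial data of the KdV equation produces a wave of amplitude of order $(\log t/t)^{1/2}$ along a single ray. We give a short self-contained derivation of this regime, with an error estimate. One explicit conjugation encloses the resonance in a small gap on which the jump matrix is almost constant, so that no singular Riemann-Hilbert problem arises. Rybkin's theorem follows in the sense in which it is stated, namely that the two sides differ by a quantity tending to zero. We also show that his formula gives the leading term of the solution only after its phase is corrected by a constant and by a term of order $(\log\log t)^2$, both of which we compute.
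\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the large-time behavior of solutions to the Korteweg-de Vries (KdV) equation
\begin{equation}
\partial_t q-6q\partial_x q+\partial_x^3q=0,\qquad q(x,0)=q(x), \label{KdV}
\end{equation}
whose initial profile has a Wigner-von Neumann (WvN) tail, that is, behaves at $-\infty$ like a multiple of $x^{-1}\sin(2x+\mathrm{const})$.

For rapidly decaying data the problem is settled by the nonlinear steepest descent method of Deift and Zhou \cite{DZ93} for the associated Riemann-Hilbert problem (RHP); see \cite{GT09}. On the ray $x=-12k_0^2t$ the solution is a sine wave of amplitude $\sqrt{4\nu k_0/(3t)}$, where $\nu=-(1/\pi)\log|T(k_0)|$ and $T$ is the transmission coefficient. A WvN tail can make $T$ vanish at $k_0=1$. This is called a \emph{WvN resonance}, and the classical formula then loses its meaning. KdV solutions with real zeros of $T$ go back to Novikov and Khenkin \cite{NK84}. Analogous points for the nonlinear Schr\"odinger equation are treated by Kamvissis \cite{Kam96} and Budylin \cite{Bud20}.

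Rybkin \cite{Ryb25} considered an explicit family of such data and obtained an asymptotic formula on the ray $x=-12t$ in which $\nu$ grows like $\log t$. He calls this the \emph{resonance regime}. His derivation, the only one known to us, conjugates the RHP by the partial transmission coefficient, which makes it singular at $\pm1$. The singular problem is carried through several reductions to a model with a non-constant unbounded jump. That model is treated, in outline and following \cite{Bud20}, by means of an additive RHP and a perturbed system of differential equations.

Our approach is to avoid creating the singularity. We conjugate by a function that opens a gap of width of order $(\log t/t)^{1/2}$ around each of the points $\pm1$. Inside the gap the zero of $T$ is located in a matrix entry that is negligible anyway. What remains is a constant jump on an interval, which is solved by elementary functions, with the usual Airy functions at the two ends. The amplitude of the wave is twice the width of the gap, and its phase is given by one real integral. We use no results of \cite{Ryb25} or \cite{Bud20}.

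The outcome confirms the amplitude found in \cite{Ryb25} and the leading terms of the phase. It also shows that the phase given there is incomplete. We prove the theorem of \cite{Ryb25} as it is literally stated, disprove its natural stronger reading, and prove the corrected version of that reading (Theorem \ref{main} and Corollary \ref{cor}).

The tools are known. Opening a gap near a zero of $T$ by means of a $g$-function is the idea of Deift, Venakides, and Zhou \cite{DVZ94}, who used it at $k=0$ for the collisionless shock region. Related constructions appear in \cite{Kam96} for real spectral singularities and in \cite{Bot17} for the Painlev\'e II equation. The Airy parametrix is that of \cite{DKMVZ99}, adjusted by a Szeg\H{o} type factor as in \cite{KMVV04}. To set up the RHP we truncate the data and lift the contour, as in \cite{Ryb10}, \cite{GR15}, and use a vanishing argument of the kind found in \cite{Zhou89}.

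Section \ref{sec not} collects notation and the standard facts that we quote, and Section \ref{sec main} contains the results. The RHP is derived in Section \ref{sec RHP}. The conjugating function is introduced in Section \ref{sec F} and applied in Section \ref{sec def}. Section \ref{sec model} solves the model problem, Section \ref{sec proof} completes the proof, and Section \ref{sec concl} comments on its scope.

\section{Notation and Auxiliaries\label{sec not}}

We write $\CC^\pm=\{\pm\im k>0\}$ and $f^*(k)=\overline{f(\overline k)}$. Rows and matrices are in boldface, except for
\[
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad \sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
Segments and rays are oriented from left to right, and circles clockwise. The boundary values from the left and from the right of a contour are $f_+$ and $f_-$. Logarithms and powers are principal unless stated otherwise. Positive constants $C,c$ do not depend on $t$. Finally,
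\[
\xi(k)=\exp\ii(4k^3t+kx).
\]
We quote four standard facts.

\textbf{(A) Classical scattering} \cite[Section 2]{GT09}. Let the initial profile be real and of Schwartz class, with transmission coefficient $T$, right reflection coefficient $R$, bound states $-\kappa_j^2$, and norming constants $\gamma_j$. Let $\psi^{(\pm)}$ be the Jost solutions at time $t$. Then $v=\ee^{-\ii kx}\psi^{(+)}$ is analytic in $\CC^+$, and so is $u=T\ee^{\ii kx}\psi^{(-)}$, apart from at most simple poles at $\ii\kappa_j$. Both are continuous up to $\R$ and are $1+O(1/k)$ at infinity. Moreover,
\begin{gather*}
u(k)=v(-k)+R(k)\xi(k)^2v(k)\quad(k\in\R),\qquad \Res_{\ii\kappa_j}u=\ii\gamma_j^2(\xi^2v)(\ii\kappa_j),\\
q(x,t)=2\lim_{k\to\ii\infty}k^2(uv-1).
\end{gather*}

\textbf{(B) Well-posedness} \cite{Bou93}. The KdV flow extends from Schwartz data to a continuous flow on real $L^2(\R)$. As in \cite{Ryb25}, this defines the solution of \eqref{KdV}.

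\textbf{(C) The Airy function} \cite[Sections 9.2, 9.7]{NIST}. One has
\[
\Ai(-z)=\ee^{\ii\pi/3}\Ai(\ee^{\ii\pi/3}z)+\ee^{-\ii\pi/3}\Ai(\ee^{-\ii\pi/3}z).
\]
As $z\to\infty$ with $|\arg z|\le3\pi/4$, for $j=0,1$,
\[
2\sqrt\pi\Ai^{(j)}(z)=(-z^{1/2})^jz^{-1/4}\ee^{-\frac23z^{3/2}}\bigl(1+O(z^{-3/2})\bigr).
\]

\textbf{(D) Cauchy integrals.} If a contour consists of $n$ segments, rays, and circles, then the boundary values of the Cauchy integral define operators on $L^2$ of the contour, with norms bounded in terms of $n$ alone. (For each pair of pieces, move the first into $\R$ by a M\"obius map and apply Carleson's embedding theorem \cite[Chapter II]{Gar81}.)

\section{The initial data and main results\label{sec main}}

Fix $\kappa>0$ and put $2a=\kappa^3+\kappa$. The data of \cite{Ryb25} are
\begin{equation}
q(x)=-2\,(\log\tau)''(x)\quad(x<0),\qquad q(x)=0\quad(x\ge0), \label{data}
\end{equation}
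where
\[
\tau(x)=1-(\kappa^3+\kappa)x+(\kappa^3-\kappa)\sin x\cos x+2\kappa^2\sin^2x .
\]
With $y=\cos x-\kappa\sin x$ we have $\tau'=-2\kappa y^2$. Hence $\tau\ge c(1+|x|)$ for $x\le0$, and $q\in L^2\cap L^\infty$. Differentiating twice, one checks that
\[
\psi(x,k)=\ee^{-\ii kx}\Bigl\{1+\frac{2\kappa y\,(y'+\ii ky)}{(k^2-1)\tau}\Bigr\},\qquad x\le0,
\]
solves $-\psi''+q\psi=k^2\psi$ (this is the classical double commutation formula). Matching $\psi$ and $\psi'$ at $x=0$ gives $T\psi=\ee^{-\ii kx}+R\ee^{\ii kx}$ for $x\ge0$, where
\begin{equation}
T=\frac{k^3-k}{D},\qquad R=\frac{2\ii a}{D},\qquad D=(k+\ii\kappa)(k^2+\ii\kappa k-1-\kappa^2). \label{TR}
\end{equation}
All zeros of $D$ lie in $\CC^-$. We have $T(-k)=T^*(k)$, $R(-k)=R^*(k)$, $R(0)=-1$, $R(1)=\ee^{-2\ii\arctan\kappa}$, $|T'(1)|=1/a$, and
\begin{equation}
S:=TT^*=1-RR^*=\frac{(k^3-k)^2}{(k^3-k)^2+4a^2}. \label{S}
\end{equation}

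The quantities appearing in \cite[Theorem 3.3]{Ryb25} are
\[
\nu=\frac1{2\pi}\log\bigl(12(\kappa^3+\kappa)^2t\bigr),\qquad \Theta(t)=16t-\nu\,[1+\pi\nu-\log\nu]+\delta,
\]
and
\begin{align*}
\delta={}&\frac2\pi\int_0^1\log\Bigl|\frac{T(s)/T'(1)}{1-s}\Bigr|^2\frac{\dd s}{1-s^2}-\frac2\pi\int_0^1\frac{\log s\,\dd s}{s-2}\\
&+\frac1\pi\log a\,\log\frac a4+2\arctan\kappa-\frac\pi3 .
\end{align*}
Here $2\arctan\kappa$ is the value of $\arctan\frac{2\kappa}{1-\kappa^2}$ in $(0,\pi)$.

\begin{theorem}[The resonance regime]\label{main}
For every $\kappa>0$ the solution of \eqref{KdV} with the data \eqref{data} satisfies, as $t\to+\infty$,
\begin{equation}
q(-12t,t)=\sqrt{\frac{4\nu}{3t}}\,\Bigl\{\sin\Bigl(\Theta(t)-\frac{\log^2\nu}{4\pi}+\frac{5\pi}{12}\Bigr)+O\Bigl(\frac{\log^2\nu}{\nu}\Bigr)\Bigr\}. \label{asym nu}
\end{equation}
More precisely, if $\mu>0$ is defined by $\mu+\frac1{2\pi}\log\mu=\nu$, then
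\begin{equation}
q(-12t,t)=\sqrt{\frac{4\mu}{3t}}\,\Bigl\{\sin\Bigl(16t-\mu-\pi\mu^2+\delta+\frac{5\pi}{12}\Bigr)+O\Bigl(\frac1\mu\Bigr)\Bigr\}. \label{asym mu}
\end{equation}
\end{theorem}

Theorem 3.3 of \cite{Ryb25} asserts that $q(-12t,t)\sim\sqrt{4\nu/(3t)}\,\sin\Theta(t)$, where $f\sim g$ is defined in \cite[Section 2]{Ryb25} to mean $f-g\to0$. The natural stronger reading is that the difference is small compared with the amplitude.

\begin{corollary}\label{cor}
Let $E(t)=q(-12t,t)-\sqrt{4\nu/(3t)}\,\sin\Theta(t)$. Then $E(t)\to0$, so that \cite[Theorem 3.3]{Ryb25} holds as stated. However,
\[
\limsup_{t\to+\infty}\sqrt{\frac{3t}{4\nu}}\,|E(t)|=2,
\]
and this remains true if $\delta$ is replaced by any other constant.
\end{corollary}

\begin{remark}
The origin of the new term can be seen informally in \cite{Ryb25} itself. In the variable $z=\sqrt{48t}\,(k-1)$ the jumps there contain the factor $\exp\ii\{2\nu\log z-\pi^{-1}\log^2z\}$. Our gap is $|z|\le2\sqrt\mu$, so the relevant $z$ are of order $\sqrt\nu$ and not of order $1$. At $z=\sqrt\nu$ the expression in braces equals $\nu\log\nu-(4\pi)^{-1}\log^2\nu$, and only the first of these terms is present in $\Theta$.
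\end{remark}

\section{Original RHP\label{sec RHP}}

Since $q$ is not short-range, (A) does not apply to it directly. The next statement supplies the usual vector RHP, written as one scalar relation. We put $r=R\xi^2$.

\begin{proposition}\label{prop RHP}
Let $q$ be given by \eqref{data}, and let $x\in\R$, $t>0$. There is an entire function $v$ with $v(-k)=v^*(k)$ such that both $v$ and
\begin{equation}
u=v^*+rv \label{basic}
\end{equation}
are $1+O(1/k)$ as $k\to\infty$ in $\overline{\CC^+}$, and
\begin{equation}
q(x,t)=2\lim_{k\to\ii\infty}k^2(uv-1). \label{recover}
\end{equation}
\end{proposition}

\begin{proof}
Let $h=(2\|q\|_\infty)^{1/2}$ and $\ell=\R+\ii h$. On $\ell$ the function $\xi^2$ has Gaussian decay. Therefore
\[
(\mathbb Kv)(k)=\frac1{2\pi\ii}\int_\ell\frac{r(s)v(s)}{s+k}\,\dd s
\]
is a compact operator on bounded continuous functions on $\ell$. It commutes with the involution $v(k)\mapsto\overline{v(-\overline k)}$.

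Suppose that $v=c_0+\mathbb Kv$, where $c_0\in\{0,1\}$ and $v$ is fixed by the involution. The equation extends $v$ to $\im k>-h$. The function
\[
c_0+\frac1{2\pi\ii}\int_\ell\frac{r(s)v(s)}{s-k}\,\dd s
\]
is uniformly $c_0+O(1/k)$, since its density is of Schwartz class. Below $\ell$ it equals $v(-k)$; above $\ell$ we call it $u$. By Plemelj's formula $u(k)=v(-k)+r(k)v(k)$ on $\ell$. This identity continues $u$ to $\overline{\CC^+}$ and $v$ to $\CC$. As $r=O(k^{-3})$ for $0\le\im k\le h$, both $u$ and $v$ are $c_0+O(1/k)$ in $\overline{\CC^+}$. If $c_0=0$, Cauchy's theorem gives
\[
0=\re\int_\R uv\,\dd k\ge\int_\R(1-|R|)\,|v|^2\,\dd k,
\]
so $v=0$. The kernel of $1-\mathbb K$ is spanned by elements fixed by the involution, hence $1-\mathbb K$ is invertible. Taking $c_0=1$ we obtain $u$ and $v$. The right side of \eqref{recover} equals
\begin{equation}
-2c_1^2-4c_2,\qquad c_j=\frac1{2\pi\ii}\int_\ell s^{j-1}r(s)v(s)\,\dd s, \label{moments}
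\end{equation}
and is continuous in $x$. It remains to identify it with $q(x,t)$.

Take real $q_n\in C_0^\infty(-\infty,0)$ with $|q_n|\le\|q\|_\infty$ and $q_n\to q$ in $L^2$, and apply (A) to $q_n$. At $x=t=0$ we have $v_n=1$. Thus $R_n=u_n|_{x=t=0}-1$ is meromorphic in $\CC^+$, with residues $\ii\gamma_j^2$. Its poles lie below $\ell$, because $\kappa_j^2\le\|q\|_\infty$. For general $(x,t)$ it follows that $u_n-R_n\xi^2v_n$ has no poles and continues $v_n(-k)$ to $\CC^+$. Cauchy's formula now shows that $v_n=1+\mathbb K_nv_n$ and that $q_n(x,t)$ is given by \eqref{moments}, with $R_n,v_n$ in place of $R,v$ throughout.

For $k\in\ell$ let $\phi=T\psi$ on $x\le0$ and $\phi=(1+R)\ee^{\ii kx}$ on $x\ge0$. This bounded continuous function solves the Schr\"odinger equation for $x\ne0$, and $\phi'$ jumps by $2\ii k$ at $0$. Hence
\[
\phi(x)=\ee^{\ii k|x|}+\frac1{2\ii k}\int_\R\ee^{\ii k|x-s|}q(s)\phi(s)\,\dd s,\qquad \phi(0)=1+R(k).
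\]
The same holds for $q_n$. The integral operators here have norm at most $\|q\|_\infty/h^2=1/2$ on $L^\infty$. Subtracting the two equations gives $\sup_\ell|R_n-R|\le C\|q_n-q\|_2$. So $\mathbb K_n\to\mathbb K$ in norm, $v_n\to v$ uniformly on $\ell$, and $q_n(x,t)$ converges to \eqref{moments} for every $x$. By (B) the limit is the continuous representative of $q(\cdot,t)$.
\end{proof}

\section{The Conjugating Function\label{sec F}}

From now on $x=-12t$ and $t$ is large. The definition of $\mu$ reads $\mu\ee^{2\pi\mu}=48a^2t$, so we may set
\begin{equation}
\eps=\sqrt{\frac{\mu}{12t}}=2a\ee^{-\pi\mu},\qquad \alpha=1-\eps,\qquad\beta=1+\eps,\qquad k=1+\eps w. \label{eps}
\end{equation}
We call $[\alpha,\beta]$ the \emph{gap}, and we use $k$ and $w$ interchangeably as variables. By \eqref{S},
\begin{equation}
S=4w^2\ee^{-2\pi\mu}(1+O(\eps)),\qquad|w|\le4. \label{S local}
\end{equation}
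Let $X(k)=\sqrt{(k-\alpha)(k-\beta)}=\eps\sqrt{w^2-1}$, with the cut along the gap and $X/k\to1$ at infinity. Define
\begin{gather}
\theta(k)=X(k)\Bigl\{12t(k-1)+\frac1{2\pi}\int_0^\alpha\frac{\log S(s)}{X(s)}\,\frac{\dd s}{s-k}\Bigr\}, \label{theta}\\
g(k)=\theta(k)-12t(k-1)^2,\qquad F(k)=\ee^{\ii g(k)-\ii g(-k)}. \notag
\end{gather}
Then $\theta^*=\theta$, and
\begin{equation}
\theta_+-\theta_-=\ii\log S\ \text{ on }(0,\alpha),\qquad\theta_++\theta_-=0\ \text{ on }(\alpha,\beta). \label{theta jump}
\end{equation}
With $p=w+\sqrt{w^2-1}$, so that $|p|\ge1$, we have
\begin{equation}
g(k)=-\frac\mu2(1+p^{-2})+\frac{X(k)}{2\pi}\int_0^\alpha\frac{\log S(s)}{X(s)}\,\frac{\dd s}{s-k}. \label{g}
\end{equation}
Thus $g$ is analytic off $[0,\beta]$, including at infinity. Hence $F$ is analytic off $[-\beta,\beta]$, $F(\infty)=1$, and $F(-k)=F^*(k)=1/F(k)$. Since $\int_0^\alpha|X^{-1}\log S|\,\dd s=O(\log^2\eps)$, we have $|g|\le C\mu^2$ at distance at least $1/2$ from $[0,2]$. By Cauchy's estimate,
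\begin{equation}
|g(-k)-g(-1)|\le C\mu^2\eps|w|,\qquad\re k\ge0,\ |k|\ge1/2. \label{g far}
\end{equation}

The main part of $\theta$ will be $\mu\theta_0$, where
\[
\theta_0(w)=w\sqrt{w^2-1}-\log p=2\int_1^w\sqrt{y^2-1}\,\dd y,\qquad w\notin(-\infty,1].
\]
Note that
\begin{equation}
\theta_0(-w)=\theta_0(w)\pm\ii\pi,\qquad w\in\CC^\pm. \label{reflect}
\end{equation}
On the gap, $\ii\theta_{0+}=-\ii\theta_{0-}=2\int_w^1\sqrt{1-y^2}\,\dd y$ decreases strictly from $\pi$ to $0$. On the ray $w=1+s\ee^{\ii\pi/4}$, $s>0$, the derivative $\dd\theta_0/\dd s$ has modulus at least $2s$ and argument in $[3\pi/8,\pi/2]$. Therefore
\begin{equation}
\arg\theta_0\in[3\pi/8,\pi/2],\quad\im\theta_0\ge0.9\,|w-1|^2\qquad\text{if }\arg(w-1)=\pi/4. \label{sign}
\end{equation}

\begin{lemma}\label{lem F}
\begin{enumerate}
\item The function $G$ equal to $TF$ in $\CC^+$ and to $F/T^*$ in $\CC^-$ extends analytically and without zeros across $(-\alpha,\alpha)$.
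\item One has $|\theta-\mu\theta_0|\le C(1+|w|)$ for $|w|\le2$, and also on the four rays $\arg(\pm w-1)\in\{\pi/4,-\pi/4\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The rational function $T$ has no zeros or poles in $\CC^+$, and $T(\infty)=1$. So it is outer, and in both half-planes
\[
G=F\exp\Bigl\{\frac1{2\pi\ii}\int_\R\frac{\log S(s)}{s-k}\,\dd s\Bigr\}.
\]
Replacing $X(k)/X(s)$ by $1$ in \eqref{g} changes $g$ by a function analytic near $(-\alpha,\alpha)$. As $S$ is even, $\ii g(k)-\ii g(-k)$ differs by such a function from $-\frac1{2\pi\ii}\int_{-\alpha}^\alpha\frac{\log S(s)}{s-k}\dd s$. This proves (1).

(2) Substitute $s=1-\eps y$ in \eqref{theta} and use the elementary integral
\begin{equation}
\sqrt{w^2-1}\int_1^\infty\frac{\dd y}{(y+w)\sqrt{y^2-1}}=\log p. \label{elem}
\end{equation}
We obtain
\[
\theta-\mu\theta_0=\frac{\sqrt{w^2-1}}{2\pi}\int_1^\infty\frac{\lambda(y)\,\dd y}{(y+w)\sqrt{y^2-1}},
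\]
where $\lambda(y)=2\pi\mu+\log S(1-\eps y)$ for $y<1/\eps$ and $\lambda(y)=2\pi\mu$ otherwise. For $y<1/\eps$, \eqref{S} and \eqref{eps} give $\lambda=2\log y+2\log(1-\eps y)+O(1)$. Hence
\[
\int_1^\infty\frac{1+|\lambda(y)|}{y\sqrt{y^2-1}}\,\dd y\le C .
\]
This proves the bound wherever $|y+w|\ge cy$ for all $y\ge1$. The remaining case is $|w|\le2$, $\re w\le-1/2$. By \eqref{S local}, $\lambda$ is analytic and uniformly bounded in $\{\re y>1/4,\ |y|<4\}$. So for these $w$
\[
\Bigl|\frac{\lambda(y)-\lambda(-w)}{y+w}\Bigr|\le C\,\frac{1+|\lambda(y)|}{y},\qquad y\ge1.
\]
By \eqref{elem}, the subtracted constant contributes $\lambda(-w)\log p/(2\pi)$, which is bounded.
\end{proof}

Call a function $\vartheta(w)$ an \emph{edge phase} if $\vartheta=\mu\theta_0+\chi$, where $\chi$ is analytic and bounded uniformly in $t$ in the disc $|w-1|<1/2$ slit along $(1/2,1]$, and $\chi_++\chi_-=0$ on the slit. By \eqref{theta jump} and Lemma \ref{lem F}(2), $\theta$ is an edge phase. So is the function $\tilde\theta$ defined by
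\begin{equation}
\tilde\theta(-w)=\theta\mp\frac\ii2\log S,\qquad w\in\CC^\pm,\quad|w+1|<1/2, \label{tilde}
\end{equation}
where the right side is evaluated at $k=1+\eps w$. Indeed, by \eqref{theta jump} the right side has no jump for $w<-1$ and has opposite boundary values on the gap. By \eqref{S local}, \eqref{reflect}, and Lemma \ref{lem F}(2) it equals $\mu\theta_0(-w)+O(1)$.

\section{Conjugation and Deformation\label{sec def}}

Let $\Gamma$ consist of the intervals $\pm[\alpha,\beta]$, the boundary of the square with vertices $\pm\alpha,\pm\ii\alpha$, and the boundaries of the two sectors $|\arg(\pm k-\beta)|<\pi/4$ (Figure \ref{fig}).

\begin{figure}[ht]
\centering
\setlength{\unitlength}{7mm}
\begin{picture}(12,4.4)(-6,-2.2)
\put(-2,0){\line(1,1){2}}\put(-2,0){\line(1,-1){2}}
\put(2,0){\line(-1,1){2}}\put(2,0){\line(-1,-1){2}}
\put(3.2,0){\line(1,1){2}}\put(3.2,0){\line(1,-1){2}}
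\put(-3.2,0){\line(-1,1){2}}\put(-3.2,0){\line(-1,-1){2}}
\put(2,0){\line(1,0){1.2}}\put(-2,0){\line(-1,0){1.2}}
\put(2.6,0){\circle*{0.12}}\put(-2.6,0){\circle*{0.12}}
\put(2.5,0.25){$1$}\put(-3,0.25){$-1$}
\put(1.3,-0.1){$\alpha$}\put(3.6,-0.1){$\beta$}\put(0.3,1.9){$\ii\alpha$}
\end{picture}
\caption{The contour $\Gamma$}\label{fig}
\end{figure}

With $u,v$ from Proposition \ref{prop RHP}, set
\[
\mathbf n=\begin{cases}
(uF,\ v/F)&\text{above }\Gamma,\\
(v^*F,\ u^*/F)&\text{below }\Gamma,\\
(v^*F,\ v/F)&\text{in the two sectors},\\
\bigl((u/T)\,G,\ (u/T)^*/G\bigr)&\text{in the square}.
\end{cases}
\]
The function $u/T=(Dv^*+2\ii a\xi^2v)/(k^3-k)$ is analytic in the closed square, because its numerator vanishes at $0$. By Lemma \ref{lem F}, for each $t$ the row $\mathbf n$ is analytic and \emph{bounded} in $\CC\setminus\Gamma$. It satisfies
\begin{equation}
\mathbf n(-k)=\mathbf n(k)\sigma_1,\qquad\mathbf n(k)=(1,1)+O(1/k),\quad k\to\infty. \label{n sym}
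\end{equation}
For the last relation, note that $v^*=u-rv$ and that $|\xi|\le1$ in the upper halves of the sectors.

By symmetry it is enough to describe the jumps for $\re k\ge0$. Introduce
\begin{gather}
\Omega=16t+2\arctan\kappa+2g(-1)\in\R,\qquad\mathbf U=\ee^{\ii\Omega\sigma_3/2}, \label{Omega}\\
B=\frac{R(k)}{R(1)}\exp2\ii\Bigl\{\frac{\mu\eps w^3}{3}+g(-1)-g(-k)\Bigr\},\qquad\rho=B\ee^{2\ii\theta}. \notag
\end{gather}
Since $4k^3t+kx=-8t+12t(k-1)^2+\mu\eps w^3/3$, we have $rF^2=\ee^{-\ii\Omega}\rho$. On the gap, $rF_+F_-=\ee^{-\ii\Omega}B$ and $F_+/F_-=\ee^{2\ii\theta_+}$. From \eqref{basic} and its consequence $u-ru^*=Sv^*$ we get $\mathbf n_+=\mathbf n_-\mathbf U\mathbf V\mathbf U^{-1}$, where $\mathbf V$ equals
\begin{align*}
&\begin{pmatrix}1&0\\\rho&1\end{pmatrix},\ \begin{pmatrix}1&-\rho^*\\0&1\end{pmatrix}&&\text{on the upper and the lower ray},\\
&\begin{pmatrix}1&-\rho^*/S\\0&1\end{pmatrix},\ \begin{pmatrix}1&0\\\rho/S&1\end{pmatrix}&&\text{on the upper and the lower side of the square},\\
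&\begin{pmatrix}S\ee^{2\ii\theta_+}&-B^*\\B&\ee^{-2\ii\theta_+}\end{pmatrix}&&\text{on the gap}.
\end{align*}

We compare $\mathbf V$ with simpler matrices. Let $\mathbf J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. For an edge phase $\vartheta$, let $\mathbf V_\vartheta$ be
\[
\begin{pmatrix}1&0\\\ee^{2\ii\vartheta}&1\end{pmatrix},\qquad\begin{pmatrix}1&-\ee^{-2\ii\vartheta}\\0&1\end{pmatrix},\qquad\begin{pmatrix}0&-1\\1&\ee^{-2\ii\vartheta_+}\end{pmatrix}
\]
on the upper ray, the lower ray, and the gap, respectively. Near $w=1$ the function $\theta_0$ is $(w-1)^{3/2}$ times a nonvanishing analytic function. Fix $\eta\in(0,1/2)$ so small that the branch of $\theta_0^{2/3}$ that is positive for $w>1$ is conformal in a neighborhood of the disc $|w-1|\le\eta$. We call $|w\mp1|\le\eta$ the \emph{edge discs}.

\begin{lemma}\label{lem V}
On $\Gamma\cap\{\re k\ge0\}$ the following estimates hold.
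\begin{enumerate}
\item Outside the edge discs, $\mathbf V=\mathbf J+O(\ee^{-c\mu})$ on the gap and $\mathbf V=\mathbf I+O(\ee^{-c\mu|w|^2})$ elsewhere.
\item Up to $O(\ee^{-c\mu})$, the matrix $\mathbf V$ equals $\mathbf V_\theta(w)$ for $|w-1|\le\eta$, and $\sigma_3\mathbf V_{\tilde\theta}(-w)^{-1}\sigma_3$ for $|w+1|\le\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{g far}, $B$ and $B^*$ are $1+O(\mu^2\eps)$ for $|w|\le2$. On the gap, \eqref{S local} and Lemma \ref{lem F}(2) give
\[
S\ee^{2\ii\theta_+}=O\bigl(\ee^{-2\mu(\pi-\ii\theta_{0+})}\bigr),\qquad\ee^{-2\ii\theta_+}=O\bigl(\ee^{-2\mu\ii\theta_{0+}}\bigr).
\]
So the first diagonal entry is $O(\ee^{-c\mu})$ outside the left disc, and the second is $O(\ee^{-c\mu})$ outside the right disc. This proves (1) on the gap. The matrices in (2) are obtained from $\mathbf V$ by dropping the small diagonal entry and replacing $B,B^*$ by $1$; see \eqref{tilde}. They are bounded by \eqref{sign}, and (2) follows.

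On the upper ray $R$ is bounded and $\im w^3\ge0$. By \eqref{g far}, \eqref{sign}, and Lemma \ref{lem F}(2),
\[
|\rho|\le C\exp\{-1.8\,\mu|w-1|^2+C|w|\}.
\]
On the upper side of the square, $w=-1-y+\ii y$ with $y\ge0$ and $\eps(1+y)\le1$. There
\begin{gather*}
|R^*/S|=2a|D|\,|k^3-k|^{-2}\le C\eps^{-2}\le C\ee^{2\pi\mu},\\
\pi+\im\theta_0(w)=\im\theta_0(-w)\le-1.8\,y^2,\\
\im(\eps w^3/3)\le\eps(1+y)^2y\le y^2+\eps y(1+y).
\end{gather*}
Hence
\[
|\rho^*/S|\le C\exp\{-1.6\,\mu y^2+2\mu\eps y(1+y)+C|w|\}.
\]
Outside the edge discs both bounds are $O(\ee^{-c\mu|w|^2})$. The lower half of the contour follows by complex conjugation.
\end{proof}

\section{Model RHP\label{sec model}}

The problem with the constant jump $\mathbf J=\ee^{\pi\mathbf J/2}$ on $-1<w<1$ is solved by
\begin{equation}
\mathbf N(w)=\exp\Bigl\{\frac{\mathbf J}{4\ii}\log\frac{w-1}{w+1}\Bigr\}=\mathbf I+\frac{\ii\mathbf J}{2w}+O(w^{-2}). \label{N}
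\end{equation}
We have $\det\mathbf N=1$, $\sigma_3\mathbf N(-w)\sigma_3=\mathbf N(w)$, and $\mathbf N=O(|w\mp1|^{-1/4})$ at $\pm1$. In the edge discs we use the standard Airy construction, which we include for completeness.

\begin{lemma}\label{lem Airy}
For every edge phase $\vartheta$ there is a matrix function $\mathbf P_\vartheta$, analytic in $\{|w-1|\le\eta\}\setminus\Gamma$, such that $(\mathbf P_\vartheta)_+=(\mathbf P_\vartheta)_-\mathbf V_\vartheta$, $\det\mathbf P_\vartheta=1$, $\mathbf P_\vartheta=O(\mu^{1/3})$, and
\[
\mathbf P_\vartheta\mathbf N^{-1}=\mathbf I+O(1/\mu)\quad\text{for }|w-1|=\eta .
\]
\end{lemma}

\begin{proof}
Write $\vartheta=\mu\theta_0+\chi$ and use the conformal variable $\zeta=(3\mu\theta_0/2)^{2/3}$. Put $A(\zeta)=2\sqrt\pi\,\ee^{-\ii\pi/3}\Ai(\ee^{-\ii\pi/3}\zeta)$, so that $A+A^*=2\sqrt\pi\Ai(-\zeta)$. Let $\boldsymbol\Psi$ have the first row
\[
(A+A^*,\ A),\qquad(A^*,\ A),\qquad(A^*,\ A+A^*)
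\]
above $\Gamma$, between the rays, and below $\Gamma$, respectively. Let its second row be the $\zeta$-derivative of the first. By inspection, $\boldsymbol\Psi\ee^{\ii\vartheta\sigma_3}$ has the jump $\mathbf V_\vartheta$. By \eqref{sign}, $\pi/4\le|\arg\zeta|\le\pi/3$ on the rays. So (C) applies to every entry, and gives $\det\boldsymbol\Psi=2\ii$ and
\begin{equation}
\boldsymbol\Psi\ee^{\ii\mu\theta_0\sigma_3}=\boldsymbol\Psi_0\bigl(\mathbf I+O(\zeta^{-3/2})\bigr),\qquad\boldsymbol\Psi_0=\zeta^{-\sigma_3/4}\begin{pmatrix}1&1\\-\ii&\ii\end{pmatrix}\ee^{\ii\pi\sigma_3/4}, \label{Psi}
\end{equation}
as $\zeta\to\infty$. Define
\[
\mathbf P_\vartheta=\mathbf H\boldsymbol\Psi\ee^{\ii\vartheta\sigma_3},\qquad\mathbf H=\mathbf N\ee^{-\ii\chi\sigma_3}\boldsymbol\Psi_0^{-1}.
\]
Both $\boldsymbol\Psi_0$ and $\mathbf N\ee^{-\ii\chi\sigma_3}$ have the jump $\mathbf J$ on the gap, the latter because $\chi_++\chi_-=0$. Thus $\mathbf H$ has no jump. It is $O(|w-1|^{-1/2})$ at $w=1$, and so it is analytic in the disc. By the maximum principle $\mathbf H=O(\mu^{1/6})$. Also $\boldsymbol\Psi\ee^{\ii\vartheta\sigma_3}=O(1+|\zeta|^{1/4})=O(\mu^{1/6})$. On the circle, \eqref{Psi} gives $\mathbf P_\vartheta=\mathbf N\ee^{-\ii\chi\sigma_3}(\mathbf I+O(1/\mu))\ee^{\ii\chi\sigma_3}$, and $\chi$ is bounded.
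\end{proof}

Let $\mathbf M$ equal $\mathbf P_\theta(w)$ in the right edge disc, $\sigma_3\mathbf P_{\tilde\theta}(-w)\sigma_3$ in the left one, and $\mathbf N(w)$ elsewhere. The map $w\mapsto-w$ interchanges the two sides of the contour. So the jumps of $\mathbf M$ on $\Gamma$ are exactly the approximating matrices of Lemma \ref{lem V}.

\section{Proof of the Main Theorem\label{sec proof}}

\textbf{Step 1: the amplitude.} We show that
\begin{equation}
q(-12t,t)=4\eps\sin\Omega+O(\eps/\mu). \label{q Omega}
\end{equation}
Put $\mathbf f=\mathbf n\mathbf U\mathbf M^{-1}\mathbf U^{-1}$ for $|k-1|<1/2$, $\mathbf f(k)=\mathbf f(-k)\sigma_1$ for $|k+1|<1/2$, and $\mathbf f=\mathbf n$ elsewhere. Then $\mathbf f_+=\mathbf f_-(\mathbf I+\mathbf W)$ on a contour $\Sigma$ made of $\Gamma$, four circles of radius $\eta\eps$, and two circles of radius $1/2$.

By Lemmas \ref{lem V} and \ref{lem Airy}, $\mathbf W=O(\ee^{-c\mu(1+|w|^2)})$ on the right half of $\Gamma$, with the symmetric bound on the left half. On the small circles $\mathbf W=O(1/\mu)$. On the circles $|k-1|=1/2$ and $|k+1|=1/2$, \eqref{N} gives, respectively,
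\begin{equation}
\mathbf W=\frac{\ii\eps\,\mathbf J_\Omega}{2(k-1)}+O(\eps^2),\qquad\mathbf W=-\frac{\ii\eps\,\sigma_1\mathbf J_\Omega\sigma_1}{2(k+1)}+O(\eps^2), \label{W}
\end{equation}
where $\mathbf J_\Omega=\mathbf U\mathbf J\mathbf U^{-1}=\left(\begin{smallmatrix}0&-\ee^{\ii\Omega}\\\ee^{-\ii\Omega}&0\end{smallmatrix}\right)$. Let $\Sigma'$ be $\Sigma$ without these two circles. Then
\begin{equation}
\begin{gathered}
\|\mathbf W\|_{L^\infty(\Sigma)}=O(1/\mu),\qquad\|(1+|k|)\mathbf W\|_{L^1(\Sigma')}=O(\eps/\mu),\\
\|(1+|k|)\mathbf W\|^2_{L^2(\Sigma)}=O(\eps/\mu^2).
\end{gathered} \label{norms}
\end{equation}
The row $\mathbf f$ is bounded, and it is $(1,1)+O(1/k)$ by \eqref{n sym}. So $\mathbf f_--(1,1)\in L^2(\Sigma)$, and Cauchy's formula gives
\begin{equation}
\mathbf f(k)=(1,1)+\frac1{2\pi\ii}\int_\Sigma\frac{\mathbf f_-(s)\mathbf W(s)}{s-k}\,\dd s. \label{Cauchy}
\end{equation}
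By (D),
\[
\|\mathbf f_--(1,1)\|_2\le C\|\mathbf W\|_2+C\|\mathbf W\|_\infty\|\mathbf f_--(1,1)\|_2,
\]
and hence $\|\mathbf f_--(1,1)\|_2\le C\|\mathbf W\|_2$ for large $t$.

Expand \eqref{Cauchy} as $\mathbf f=(1,1)+\mathbf f_1/k+\mathbf f_2/k^2+o(k^{-2})$, $k\to\ii\infty$. By the Cauchy-Schwarz inequality and \eqref{norms},
\[
\mathbf f_j=-\frac1{2\pi\ii}\int_{\Sigma\setminus\Sigma'}s^{j-1}(1,1)\mathbf W(s)\,\dd s+O(\eps/\mu),\qquad j=1,2.
\]
Taking residues in \eqref{W}, we get $\mathbf f_1=O(\eps)$ and
\[
\mathbf f_2=\frac{\ii\eps}2(1,1)(\mathbf J_\Omega+\sigma_1\mathbf J_\Omega\sigma_1)+O(\eps/\mu)=\eps\sin\Omega\,(1,1)+O(\eps/\mu).
\]
High on the imaginary axis the product of the two entries of $\mathbf f$ is $uv$. So \eqref{recover} yields \eqref{q Omega}.

\textbf{Step 2: the phase.} By \eqref{g}, with $s=1-y$,
\[
2g(-1)=-\mu+\frac2\pi\int_\eps^1\frac{\log S(1-y)}{2-y}\,\frac{\dd y}{\sqrt{y^2-\eps^2}}+O(\mu^2\eps^2).
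\]
Write
\[
\frac{\log S(1-y)}{2-y}=\log\frac ya+y\,b(y),\qquad b(y)=\frac{\log\bigl(a^2S(1-y)/y^2\bigr)}{y(2-y)}+\frac{\log(y/a)}{2-y}.
\]
By \eqref{S}, $|b(y)|\le C(1+|\log y|+|\log(1-y)|)$. Also $\int_\eps^\infty\bigl(y/\sqrt{y^2-\eps^2}-1\bigr)\dd y=\eps$. So, up to $O(\mu\eps)$, the term $y\,b(y)$ contributes
\[
\frac2\pi\int_0^1b(y)\,\dd y=\delta+\frac\pi3-2\arctan\kappa-\frac1\pi\log^2a,
\]
where the equality is the definition of $\delta$. In the other term substitute $y=\eps\cosh s$. By \eqref{eps}, the upper limit becomes $L=\pi\mu-\log a+O(\eps^2)$, and the contribution is
\[
\frac2\pi\int_0^L\bigl(s-\pi\mu+\log(1+\ee^{-2s})\bigr)\dd s=\frac1\pi\log^2a-\pi\mu^2+\frac\pi{12}+O(\eps^2).
\]
Here we used $\int_0^\infty\log(1+\ee^{-2s})\,\dd s=\pi^2/24$. Inserting both contributions into \eqref{Omega} gives
\[
\Omega=16t-\mu-\pi\mu^2+\delta+\frac{5\pi}{12}+O(\mu\eps).
\]
Since $4\eps=\sqrt{4\mu/(3t)}$, this and \eqref{q Omega} prove \eqref{asym mu}.

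Finally, let $\Delta=\nu-\mu=\frac1{2\pi}\log\mu$. Then $\log\nu=2\pi\Delta+\Delta/\nu+O(\Delta^2/\nu^2)$, and so
\begin{align*}
\mu+\pi\mu^2&=\nu+\pi\nu^2-(2\pi\nu\Delta+\Delta)+\pi\Delta^2\\
&=\nu\,[1+\pi\nu-\log\nu]+\frac{\log^2\nu}{4\pi}+O\Bigl(\frac{\log^2\nu}\nu\Bigr).
\end{align*}
Together with $\mu/\nu=1+O(\nu^{-1}\log\nu)$ this gives \eqref{asym nu}. Theorem \ref{main} is proved. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
By \eqref{asym nu}, $|E|\le(2+o(1))\sqrt{4\nu/(3t)}$, which tends to $0$. Whatever constant is used in place of $\delta$, the phase in \eqref{asym nu} differs from the comparison phase by a function that tends to $-\infty$ and whose derivative tends to $0$. So there are $t_n\to\infty$ such that this difference is $\pi+o(1)$ modulo $2\pi$ throughout $[t_n,t_n+1]$. On that interval the comparison phase increases by $16+o(1)>2\pi$, so its sine equals $1$ at some point. At that point $\sqrt{3t/(4\nu)}\,E=-2+o(1)$.
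\end{proof}

\section{Concluding remarks\label{sec concl}}

1. The equation for $\mu$ balances two quantities. The modulus of $\ee^{\ii\mu\theta_0}$ changes by the factor $\ee^{\pi\mu}$ across the gap, and $1/|T|$ is of the same order at its ends. This is why both $\theta$ and $\tilde\theta$ are edge phases. In the interior of the gap only the upper bound $S\le C\ee^{-2\pi\mu}$ is needed, so the resonance itself requires no local analysis.

2. Like \cite{Ryb25}, we have treated only the ray $x=-12t$ and the data \eqref{data}. The deformation relies on the analyticity of $R$, which comes from the support of $q$. Data with a WvN tail at $+\infty$ are not covered.

\end{document}
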